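# From discrete coupled Heisenberg ferromagnet equation back to discrete nonlocal nonlinear Schrödinger equation: exact equivalence and a sharp criterion for the continuous limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which solutions of the discrete coupled Heisenberg ferromagnet (HF) equation come from the discrete nonlocal nonlinear Schrödinger (NLS) equation, and we give the inverse gauge transformation. We then decide when the continuous limit exists for smooth periodic spins. It exists on a time interval around $t=0$ if and only if the holonomy of the initial spin field has modulus one or the field is real analytic. In that case the lattice solutions converge at second order. Otherwise no lattice approximation keeps its difference quotients bounded, and the coupled HF equation has no smooth solution. The failure occurs arbitrarily close to a constant spin field, in both the focusing and the defocusing case.

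## 1 Introduction

Ablowitz and Musslimani [1] introduced the integrable $PT$-symmetric equation
$$iq_t+q_{xx}+2\nu\,q^2q^*(-x)=0,\tag{1}$$
which is called focusing for $\nu=1$ and defocusing for $\nu=-1$. They also found its lattice version [2]. With spacing $h$ it reads
$$i\dot q_n+h^{-2}(q_{n+1}-2q_n+q_{n-1})+\nu\,q_nq^*_{-n}(q_{n+1}+q_{n-1})=0.\tag{2}$$

The gauge equivalence of the local NLS equation with the HF equation is classical [3], and so is its lattice form [4, 5]. Nonlocal versions were studied by Ma and Zhu [6] and by Gadzhimuradov and Agalarov [7]. Ma, Shen and Zhu [8] mapped solutions of (2) to solutions of
$$\dot{\mathbf s}_n=\frac2{h^2}\left(\frac{\mathbf s_n\times\mathbf s_{n+1}}{1+\mathbf s_n\cdot\mathbf s_{n+1}}+\frac{\mathbf s_n\times\mathbf s_{n-1}}{1+\mathbf s_n\cdot\mathbf s_{n-1}}\right),\qquad \mathbf s_n\in\mathbb C^3,\quad \mathbf s_n\cdot\mathbf s_n=1,\tag{3}$$
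where the products are bilinear. Splitting $\mathbf s_n=\mathbf m_n+i\mathbf l_n$ gives the discrete coupled HF equation. Their modified equation, obtained for $\nu=-1$, is again (3), with the spin matrix multiplied by $-i$. By Taylor expansion they passed to the coupled HF equation
$$\mathbf s_t=\mathbf s\times\mathbf s_{xx}.\tag{4}$$
They also noted parity relations among the components of $\mathbf s$. Later, Cen, Correa and Fring [9] imposed a parity–conjugation constraint on the continuous spin matrix and constructed nonlocal multi-solitons.

The map in [8] goes in one direction, and the limit there is formal. This leaves two questions. Which solutions of (3) come from (2)? Do solutions of (3) actually converge to solutions of (4)?

We answer the first question on the whole lattice, with no decay assumption (Theorem 2). Our main result, Theorem 3, answers the second for smooth periodic spins by a necessary and sufficient condition. In particular, the continuous limit of [8] can fail for smooth data.

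Continuous limits have been proved for the real Heisenberg chain [10], for the local Ablowitz–Ladik equation [11], and for Schrödinger lattices with a magnetic twist [12]. The role of holonomy for real Schrödinger maps on the circle is explained in [13]. For real spins the holonomy always has modulus one.

For complex spins the holonomy can produce a Cauchy–Riemann operator. This source of ill-posedness goes back to Mizohata [14] and was developed for nonlinear equations in [15, 16]. The closest result is due to Kondo [17]. He shows that the periodic Chen–Lee–Liu system is well-posed when $\operatorname{Im}\int uv=0$, and that otherwise a solution forces a fractional gain of regularity on half of the Fourier modes. We borrow this mechanism, together with exponential Fourier weights in the manner of [18]. Our main new estimate gives full analyticity from a bound in the supremum norm alone, uniformly in the lattice spacing.

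## 2 From discrete coupled HF equation back to discrete nonlocal NLS equation

In this section we invert the gauge transformation, identify the image of (2), and introduce the holonomy.

**2.1 From discrete coupled HF equation to Ablowitz–Ladik system**

Write $S_n=\mathbf s_n\cdot\boldsymbol\sigma$ with the Pauli matrices, so that $S_n^2=I$. Solutions of (3) are understood to have nonzero denominators. Equation (3) becomes
$$\dot S_n=-\frac{2i}h(B_n-B_{n-1}),\qquad B_n=\frac{[S_n,S_{n+1}]}{2h(1+\mathbf s_n\cdot\mathbf s_{n+1})}.\tag{5}$$
For independent fields $q_n,r_n$ with $1+h^2q_nr_n\ne0$, put
$$Q_n=\begin{pmatrix}0&r_n\\-q_n&0\end{pmatrix},\qquad U_n=I+hQ_n,\qquad V_n=i\sigma_3\Big(Q_nQ_{n-1}-\frac{Q_n-Q_{n-1}}h\Big).$$
We have $Q_n^2=-q_nr_nI$ and $U_n\sigma_3=\sigma_3(I-hQ_n)$. These give
$$h^{-1}(V_{n+1}U_n-U_nV_n)=-i\sigma_3\Big[\frac{Q_{n+1}-2Q_n+Q_{n-1}}{h^2}+q_nr_n(Q_{n+1}+Q_{n-1})\Big].\tag{6}$$
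The *Ablowitz–Ladik (AL) system* sets $\dot Q_n$ equal to (6). It is the compatibility condition of
$$G_{n+1}=U_nG_n,\qquad \dot G_n=V_nG_n.\tag{7}$$
For $r_n=\nu q^*_{-n}$ the AL system is (2). Then (7) is the linear problem used in [8], up to scaling and, if $\nu=-1$, conjugation by $\sigma_3$.

We refer to the continuous equations as the case $h=0$, where all solutions are $C^\infty$. In this case $B=\frac12SS_x$, and (4) reads $S_t=-2iB_x$. The linear problem is $G_x=QG$, $G_t=VG$, with $V=i\sigma_3(Q^2-Q_x)$. Its compatibility condition is
$$Q_t=V_x-[Q,V]=-i\sigma_3(Q_{xx}+2qrQ).$$

The following statement is the argument of [3–5] carried out over $\mathbb C$. We include it because its formulas are needed later.

**Theorem 1.** *The formula $S_n=G_n^{-1}\sigma_3G_n$ defines a bijection from solutions of the AL system, modulo $(q,r)\mapsto(cq,c^{-1}r)$ with constant $c\neq0$, to solutions of (3), modulo constant conjugation. The inverse is given by*
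$$G_{n+1}=G_n(I+hB_n),\qquad \dot G_n=iG_nS_n\Big(B_nB_{n-1}-\frac{B_n-B_{n-1}}h\Big),\qquad Q_n=G_nB_nG_n^{-1}.\tag{8}$$
*The same holds for $h=0$, with $G_x=GB$ and $G_t=iGS(B^2-B_x)$.*

*Proof.* Call invertible matrices $G_n$ a *parallel frame* for $S_n$ if $S_n=G_n^{-1}\sigma_3G_n$ and $G_{n+1}=(I+hQ_n)G_n$ with $Q_n$ off-diagonal. For such a frame,
$$I+S_nS_{n+1}=\frac{2\,G_n^{-1}U_nG_n}{1+h^2q_nr_n}.$$
The trace and the traceless part of this identity give
$$1+\mathbf s_n\cdot\mathbf s_{n+1}=\frac2{1+h^2q_nr_n},\qquad Q_n=G_nB_nG_n^{-1}.\tag{9}$$
Since $I+hB_{n-1}$ commutes with $B_{n-1}$, we also have $Q_{n-1}=G_nB_{n-1}G_n^{-1}$.

Put $W_n=\dot G_nG_n^{-1}$. Then $G_n\dot S_nG_n^{-1}=[\sigma_3,W_n]$, while $[\sigma_3,V_n]=-2i(Q_n-Q_{n-1})/h$. Hence (5) holds exactly when $D_n=W_n-V_n$ is diagonal. In particular, (7) implies both (5) and (8).

Conversely, let $S_n$ solve (5). Choose $G_0(0)$ with $G_0S_0=\sigma_3G_0$, and evolve $G_0$ by (8), that is,
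$$\dot G_0=G_0S_0\big(iB_0B_{-1}+\tfrac12\dot S_0\big).$$
This preserves $G_0S_0=\sigma_3G_0$, because $B_0$, $B_{-1}$ and $\dot S_0$ anticommute with $S_0$. The matrix
$$I+hB_n=\frac{I+S_nS_{n+1}}{1+\mathbf s_n\cdot\mathbf s_{n+1}}$$
is invertible and satisfies $S_n(I+hB_n)=(I+hB_n)S_{n+1}$. So the first equation of (8) defines a parallel frame.

All $D_n$ are therefore diagonal, and $D_0=0$. By (6), the diagonal part of $\dot U_n=W_{n+1}U_n-U_nW_n$ is $D_{n+1}-D_n=0$. Thus $D_n=0$, and (7) holds.

Given $S$, the frame is unique up to a constant diagonal left factor. Given $(q,r)$, it is unique up to a constant right factor. These are the two stated equivalences. For $h=0$ the argument is the same, and the diagonal part of $Q_t=W_x-[Q,W]$ gives $D_x=0$. ∎

**2.2 From the reflection condition to discrete nonlocal NLS equation**

Write $\mathbf s=(X,Y,Z)$.

**Theorem 2.** *A solution of (3) comes from a solution of (2) if and only if*
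$$S_{1-n}^\dagger K=KS_n\quad\text{for all }n,t,\tag{10}$$
*for some constant invertible Hermitian matrix $K$. After a constant conjugation, (10) takes one of two forms.*

- *(A) $\mathbf s_{1-n}=\mathbf s_n^*$. These solutions correspond to $\nu=-1$ with $h|q_0|<1$.*
- *(B) $\mathbf s_{1-n}=(-X_n^*,-Y_n^*,Z_n^*)$. These correspond to $\nu=1$ if $1+\mathbf s_0\cdot\mathbf s_1>0$, and to $\nu=-1$ with $h|q_0|>1$ if $1+\mathbf s_0\cdot\mathbf s_1<0$.*

*For (1) and (4) the condition is $S(-x)^\dagger K=KS(x)$. Then (A) is the defocusing case and (B) is the focusing case.*

*Proof.* For a real invertible diagonal matrix $H$, the definition of $V_n$ gives
$$Q_{-n}^\dagger H=HQ_n\ \text{ for all }n\quad\Longrightarrow\quad V_{1-n}^\dagger H+HV_n=0.\tag{11}$$
For $H=\operatorname{diag}(1,-\nu)$, the left-hand relation says $r_n=\nu q_{-n}^*$.

Suppose this reduction holds, and put $K=G_{1-n}^\dagger HG_n$. It is independent of $n$ because $U_{-n}^\dagger H=HU_n$, and independent of $t$ by (11). Replacing $n$ by $1-n$ shows that $K$ is Hermitian. Since $H$ commutes with $\sigma_3$, (10) follows.

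Conversely, assume (10) and put $H_n=(G_{1-n}^\dagger)^{-1}KG_n^{-1}$. By (10), $H_n$ commutes with $\sigma_3$, so it is diagonal. By (7), $H_{n+1}U_n=U_{-n}^\dagger H_n$. The diagonal part gives $H_{n+1}=H_n=:H$, and the off-diagonal part gives $Q_{-n}^\dagger H=HQ_n$.

The matrix $H$ is real because $H_n^\dagger=H_{1-n}$. It is constant because $\dot H=-V_{1-n}^\dagger H-HV_n=0$ by (11). A constant diagonal left factor in $G$, together with a change of sign of $K$ if needed, makes $H=\operatorname{diag}(1,-\nu)$. This gives (2).

Conjugating $S$ changes $K$ by a congruence. We may therefore take $K=\pm I$, which is (A), or $K=\sigma_3$, which is (B). Finally,
$$\det K=-\nu(1+\nu h^2|q_0|^2)\,|\det G_0|^2,\qquad 1+\mathbf s_0\cdot\mathbf s_1=\frac2{1+\nu h^2|q_0|^2},$$
and the signs give the stated cases.

For $h=0$, take $H(x)=(G(-x)^\dagger)^{-1}KG(x)^{-1}$ and split $H_x=Q(-x)^\dagger H-HQ(x)$ in the same way. Here $\det K=-\nu|\det G(0)|^2$. ∎

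Thus (3) has strictly more solutions than (2). For example, a real solution with $\mathbf s_1\cdot\mathbf s_2\neq\mathbf s_{-1}\cdot\mathbf s_0$ violates (10).

**2.3 From periodic spins to twisted NLS fields**

Let $S_{n+N}=S_n$. By (8), $G_{n+N}=\Lambda G_n$ with $\Lambda$ diagonal. Hence $V_{n+N}=\Lambda V_n\Lambda^{-1}$, and so $\dot\Lambda=0$. The conserved number $\kappa=\Lambda_{22}/\Lambda_{11}$ is the *holonomy*. It does not depend on the choice of frame, and
$$q_{n+N}=\kappa q_n,\qquad r_{n+N}=\kappa^{-1}r_n.\tag{12}$$
Conversely, suppose (12) holds for all $t$ and $G_{n+N}=\Lambda G_n$ at $t=0$. Then (7) propagates the latter relation, so $S_n$ stays periodic. The same statements hold for $h=0$, with period $2\pi$.

For $h=0$ and $Z\ne-1$, write $G=Dg$ with $g=I+\sigma_3S$ and $D$ diagonal. Then $D_xD^{-1}$ is minus the diagonal part of $g_xg^{-1}$, which gives
$$\kappa=e^{-i\Omega},\qquad \Omega=\oint\frac{X\,dY-Y\,dX}{1+Z}.\tag{13}$$
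For real spins $\Omega$ is a solid angle, so $|\kappa|=1$.

Under (10), the relation $H_{n+N}=\Lambda^\dagger H_n\Lambda^{-1}$ shows instead that $\kappa$ is *real*. In the nonlocal case, therefore, $|\kappa|=1$ only when $\kappa=\pm1$.

## 3 From discrete coupled HF equation to coupled HF equation through continuous limit

In this section we show that the holonomy governs the continuous limit. All spin fields are periodic, and
$$h=2\pi/N,\qquad x_n=nh,\qquad y_n=(n-\tfrac12)h.$$
Spins are placed at the points $y_n$, so that sampling preserves (10).

**Theorem 3.** *Let $S^{\rm in}$ be a $C^\infty$, $2\pi$-periodic complex unit spin field with holonomy $\kappa$. The following are equivalent.*

*(a) $|\kappa|=1$, or $S^{\rm in}$ is real analytic.*

*(b) Equation (4) has a smooth solution with datum $S^{\rm in}$ on some interval $[-T,T]$.*

*(c) For some $T,M>0$ and a sequence $N\to\infty$, there are $N$-periodic solutions $S^h$ of (3) on $[-T,T]$ such that*
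$$\max_n|S_n^h(0)-S^{\rm in}(y_n)|\to0,\qquad \sup_{n,t}|S^h_{n+1}-S^h_n|\le Mh.$$

*(d) For some $T>0$, equation (4) has a smooth solution $S$ on $[-T,T]$ with datum $S^{\rm in}$, and the following holds for all large $N$. The solution of (3) with $S^h_n(0)=S^{\rm in}(y_n)$ exists on $[-T,T]$, and the error $d_n=S_n^h(t)-S(y_n,t)$ satisfies*
$$\sup_{n,t}\big(|d_n|+h^{-1}|d_{n+1}-d_n|\big)\le Ch^2.$$

*If $|\kappa|=1$, the estimate in (d) holds on every compact interval containing $0$ on which a smooth solution exists.*

Clearly (d) implies (b) and (c). We prove that (a) implies (d) in 3.2, and that each of (b) and (c) implies (a) in 3.3.

**3.1 From twisted fields to periodic fields**

Write $\kappa=e^{2\pi\alpha}$ with $\alpha=a+ib$. Write the lattice holonomy as $\kappa_h=e^{2\pi\alpha_h}$ with $\alpha_h=a_h+ib_h$, and set $\alpha_0=\alpha$. Below, $\alpha_h$ is always bounded. Put
$$q_n=e^{\alpha_hx_n}u_n,\qquad r_n=e^{-\alpha_hx_n}v_n.$$
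By (12), $w=(u,v)$ is periodic. Expand $w_n=\sum_k\hat w(k)e^{ikx_n}$ over $k\in\mathbb Z/N\mathbb Z$, and let $|k|$ denote the distance from $k$ to $N\mathbb Z$. For $h=0$ we use ordinary Fourier series.

The AL system becomes
$$\dot w=L_hw+f_h(w),\tag{14}$$
where
$$f_h(w)_n=iu_nv_n\big(e^{h\alpha_h}u_{n+1}+e^{-h\alpha_h}u_{n-1},\ -e^{-h\alpha_h}v_{n+1}-e^{h\alpha_h}v_{n-1}\big),\qquad f_0(w)=2iuv\,(u,-v).$$
The operator $L_h$ is the diagonal Fourier multiplier with entries
$$\lambda_h^\pm(k)=\mp i\,\omega_h(k\mp i\alpha_h),\qquad \omega_h(\zeta)=\frac{2-2\cos h\zeta}{h^2},\qquad \omega_0(\zeta)=\zeta^2.$$
Put $\xi_k=\sin(kh)/h$, with $\xi_k=k$ for $h=0$. Uniformly in $k$ and $h$,
$$\operatorname{Re}\lambda_h^\pm(k)=-2\,\frac{\sinh ha_h}h\,\frac{\sin h(k\pm b_h)}h=-2\,\frac{\sinh ha_h}h\,\xi_k+O(1).\tag{15}$$

A *weight* is a function $p\ge1$ with $p(k+l)\le p(k)p(l)$. The norm $\|w\|_p=\sum_kp(k)|\hat w(k)|$ is an algebra norm. Therefore
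$$\|f_h(w)\|_p\le C\|w\|_p^3,\qquad \|f_h(w)-f_h(w')\|_p\le C(\|w\|_p+\|w'\|_p)^2\|w-w'\|_p,\tag{16}$$
with $C$ independent of $h$ and $p$.

Let $F(x)$ be a parallel frame of $S^{\rm in}$, and let $w^{\rm in}$ be the associated periodic pair. The linear equations $F_x=FB$ and $F_x=QF$ show that $S^{\rm in}$ extends holomorphically to a strip exactly when $w^{\rm in}$ does.

**3.2 From condition (a) to second-order convergence**

We treat the two cases of (a) together.

- If $|\kappa|=1$, put $\gamma=0$ and $\rho(t)=0$.
- Otherwise, choose $\rho_0>0$ such that $S^{\rm in}$ is holomorphic near $|\operatorname{Im}x|\le2\rho_0$. Put $\gamma=2|a|+1$ and $\rho(t)=\rho_0-\gamma|t|$ for $|t|\le\rho_0/\gamma$.

Let $\|\cdot\|_{j,t}$ be the norm with weight $(1+|k|)^je^{\rho(t)|k|}$. Sampling a function on the grid $x_n$ does not increase this norm.

*Step 1: the lattice data.* We claim that the sampled spins have a parallel frame for which
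$$\alpha_h=\alpha+O(h^2),\qquad \|w^h(0)-w^{\rm in}\|_{1,0}\le Ch^2.\tag{17}$$
Taylor's formula gives
$$\Phi(x):=F(x+\tfrac h2)F(x-\tfrac h2)^{-1}=I+hQ(x)-\tfrac12h^2qr\,I+O(h^3).\tag{18}$$
The diagonal entries of $\Phi$ are periodic, and so are $e^{-\alpha x}\Phi_{21}$ and $e^{\alpha x}\Phi_{12}$. For these functions the remainder estimate holds in every $C^j$ norm. In the analytic case it also holds on $|\operatorname{Im}x|\le2\rho_0$. Hence it holds in $\|\cdot\|_{1,0}$. In particular,
$$\Phi_{11}/\Phi_{22}=e^{h^3\eta(x)},\qquad \|\eta\|_{1,0}\le C.$$

Let $\Phi^{\rm d}$ be the diagonal part of $\Phi$. Define diagonal matrices by $E_0=I$ and $E_{n+1}=E_n\Phi^{\rm d}(x_n)^{-1}$, and put $G^h_n=E_nF(y_n)$. Then
$$G^h_{n+1}(G^h_n)^{-1}=E_n\,\Phi^{\rm d}(x_n)^{-1}\Phi(x_n)\,E_n^{-1}$$
is the identity plus an off-diagonal matrix. So $G^h_n$ is a parallel frame, and
$$q_n=-\mu_n\frac{\Phi_{21}}{h\Phi_{22}}(x_n),\qquad r_n=\mu_n^{-1}\frac{\Phi_{12}}{h\Phi_{11}}(x_n),\qquad \mu_n=\exp\Big(h^3\sum_{j=0}^{n-1}\eta(x_j)\Big).$$
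Moreover $\kappa_h=\kappa\mu_N$. We may thus take $\alpha_h=\alpha+h^2\bar\eta$, where $\bar\eta$ is the mean of $\eta$ over the grid. Then
$$\mu_ne^{-(\alpha_h-\alpha)x_n}=e^{h^2\varphi_n},\qquad \varphi_n=h\sum_{j=0}^{n-1}\big(\eta(x_j)-\bar\eta\big).$$

The sequence $\varphi$ is periodic and uniformly bounded. For $k\ne0$, its lattice Fourier coefficients satisfy
$$|\hat\varphi(k)|=\frac{h\,|\hat\eta(k)|}{|e^{ikh}-1|}\le\frac\pi2|\hat\eta(k)|.$$
Hence $\|\varphi\|_{1,0}\le C$. Now (17) follows from (18) and the algebra property.

*Step 2: the continuous solution.* For $h=0$ and for all small $h$, (15) and (17) give
$$|\operatorname{Re}\lambda_h^\pm(k)|\le\gamma|k|+C.$$
When $|\kappa|=1$, this uses $a_h=O(h^2)$ and $|\xi_k|\le1/h$. Consequently, for $t'$ between $0$ and $t$,
$$\|e^{(t-t')L_h}w\|_{j,t}\le e^{C|t-t'|}\|w\|_{j,t'}.\tag{19}$$

By (16) and (19), Duhamel's formula for (14) with $h=0$ defines a contraction on a ball in the norm $\sup_{|t|\le T}\|w(t)\|_{0,t}$, provided $T$ is small. We also have
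$$\|f_0(w)\|_{j,t}\le C_j\|w\|_{0,t}^2\|w\|_{j,t}.$$
This bounds the Picard iterates in every norm $\|\cdot\|_{j,t}$ on the same interval. The limit is therefore smooth. Theorem 1, with $G(x,0)=F(x)$, gives a smooth periodic solution $S$ of (4).

If $|\kappa|=1$ and a smooth solution is already given on a compact interval, all these norms are bounded there. Steps 3 and 4 then apply on that interval.

*Step 3: convergence of the NLS fields.* For all $k\in\mathbb Z$,
$$|\omega_h(k\mp i\alpha_h)-(k\mp i\alpha)^2|\le Ch^2(1+|k|)^4,\qquad |2\cos h(k\mp i\alpha_h)-2|\le Ch^2(1+|k|)^2.$$
So the sampled continuous solution satisfies the lattice equation (14) up to a residual. The norm $\|\cdot\|_{1,t}$ of this residual is at most $Ch^2(\|w\|_{5,t}+\|w\|_{3,t}^3)$.

Let $w^h$ solve (14) with the data of Step 1, and put $z=w^h-w$ on the grid. As long as $\|z\|_{1,t}\le1$, estimates (16), (17) and (19) give
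$$\|z(t)\|_{1,t}\le Ch^2+C\Big|\int_0^t\|z(t')\|_{1,t'}\,dt'\Big|.$$
By Gronwall's inequality, $w^h$ exists on the whole interval for small $h$, and $\|z(t)\|_{1,t}\le Ch^2$. Hence, for $-1\le n\le N$, the errors $q_n-q(x_n,t)$ and $r_n-r(x_n,t)$ are $O(h^2)$, and so are their difference quotients. In particular $1+h^2q_nr_n\ne0$.

*Step 4: convergence of the spins.* Continue $G^h_n$ in time by (7). By Theorem 1 and 2.3, this produces the periodic solution of (3) with the sampled data.

The point $y_0$ is the midpoint of $x_{-1}$ and $x_0$. By Step 3, the traceless part of $V_0$ is therefore $V(y_0,t)+O(h^2)$. Thus $G_0^h(t)$ is a scalar multiple of $G(y_0,t)+O(h^2)$.

Define $\Phi$ at time $t$ from $G(\cdot,t)$ as in (18). Then $U_n$ is a scalar multiple of $\Phi(x_n)+O(h^3)$. Multiplying at most $N$ factors, each of the form $I+O(h)$, we see that $G^h_n$ is a scalar multiple of $G(y_n,t)+O(h^2)$. Scalars cancel in $S^h_n$, so $d_n=O(h^2)$.

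Finally,
$$S^h_{n+1}-S^h_n=(G_n^h)^{-1}\big(U_n^{-1}\sigma_3U_n-\sigma_3\big)G_n^h.$$
The middle factor is $O(h)$, and it changes by $O(h^3)$ when $U_n$ is replaced by $\Phi(x_n)$. Hence $d_{n+1}-d_n=O(h^3)$. This proves (d) and the last assertion of Theorem 3.

**3.3 From bounded solutions to analytic data**

Necessity rests on the following estimate. It holds uniformly in $h$, although the smoothing in (15) degenerates near both $k=0$ and $k=N/2$.

**Lemma.** *Let $|a_h|\ge a_*>0$ and $|\alpha_h|\le A$. Let $w$ solve (14) on $[-T,T]$ with $\sup|w|\le M$, where $w$ is smooth if $h=0$. Then*
$$\sum_ke^{\rho|\xi_k|}|\hat w(k,0)|\le C,$$
*where $\rho>0$ and $C$ depend only on $a_*,A,T,M$.*

*Proof.* Put $c=2a_*$ and $f=f_h(w)$. On an interval $[-\delta,\delta]\subset[-T,T]$, integrate the mode $k$ forward from $-\delta$ if $a_h\xi_k\ge0$, and backward from $\delta$ otherwise. By (15), for $|t|\le\delta$,
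$$|\hat w(k,t)|\le Ce^{-c|\xi_k|(\delta-|t|)}\big(|\hat w(k,-\delta)|+|\hat w(k,\delta)|\big)+C\int_{-\delta}^\delta e^{-c|\xi_k||t-t'|}|\hat f(k,t')|\,dt'.\tag{20}$$
For $h>0$ we have $|\xi_k|\ge\frac2\pi\operatorname{dist}(k,\frac N2\mathbb Z)$. Therefore, uniformly in $h\ge0$,
$$\sum_k(1+|\xi_k|)^{-5/3}\le C.\tag{21}$$
We apply (20) three times. Write $\|\cdot\|_1$ for the norm with weight $p=1$.

*First, take $\delta=T$.* Since $f$ is bounded, Parseval's identity gives
$$\sum_k\|\hat f(k,\cdot)\|^2_{L^2(-T,T)}\le C.$$
The kernel in (20) has norm at most $C(1+|\xi_k|)^{-5/6}$ in $L^{6/5}(-2T,2T)$. By Young's inequality,
$$\|\hat w(k,\cdot)\|_{L^3(-T/2,T/2)}\le Ce^{-c|\xi_k|T/2}+C(1+|\xi_k|)^{-5/6}\|\hat f(k,\cdot)\|_{L^2(-T,T)}.$$
Summing over $k$ with (21) and the Cauchy–Schwarz inequality, we obtain
$$\int_{-T/2}^{T/2}\|w(t)\|_1^3\,dt\le C.$$

*Next, take $\delta=T/2$.* Sum (20) over $k$, and use (16), (21) and the last bound. This gives a constant $M_1$ such that
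$$\|w(t)\|_1\le M_1\qquad\text{for }|t|\le T/4.$$

*Finally, take $\delta\le T/4$.* For $R\ge0$, put
$$p_R(k,t)=\exp\big(c\min(|\xi_k|,R)(\delta-|t|)\big),\qquad \Theta(R)=\sup_{|t|\le\delta}\|w(t)\|_{p_R(\cdot,t)}.$$
Each $p_R(\cdot,t)$ is a weight, because $|\xi_{k+l}|\le|\xi_k|+|\xi_l|$. The function $\Theta$ is finite and continuous, and $\Theta(0)\le M_1$. Moreover,
$$p_R(k,t)e^{-c|\xi_k|(\delta-|t|)}\le1,\qquad p_R(k,t)e^{-c|\xi_k||t-t'|}\le p_R(k,t').$$
Thus (20) and (16) give
$$\Theta(R)\le C_1M_1+C_1\delta\,\Theta(R)^3,$$
with $C_1\ge1$ independent of $R$ and $\delta$.

Fix $\delta$ so small that $\delta(2C_1M_1)^3<M_1$. Then $\Theta(R)$ never equals $2C_1M_1$, so by continuity it stays below this value. Letting $R\to\infty$ proves the lemma with $\rho=c\delta$. ∎

*Proof that (b) implies (a).* Suppose $|\kappa|\ne1$, so that $a\neq0$. The lemma with $h=0$ shows that $\hat w^{\rm in}$ decays exponentially. Hence $S^{\rm in}$ is analytic.

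*Proof that (c) implies (a).* Again suppose $|\kappa|\ne1$. We must pass from the bound on the spins to a bound on $w^h$.

By (5), the sum of $S^h_n$ over a period is conserved. With the bound in (c), this gives $|S^h_n(t)|\le C$. Put $\Delta_n=S^h_{n+1}-S^h_n$. From $(S^h_n+\Delta_n)^2=I$ we get
$$1+\mathbf s_n\cdot\mathbf s_{n+1}=2+O(h^2),\qquad hB_n=\tfrac12S_n^h\Delta_n+O(h^2).\tag{22}$$
In particular, $|B_n|\le C$.

Choose the frame with
$$G^h_0(0)=\tfrac12F(y_0)\big(I+S^{\rm in}(y_0)S^h_0(0)\big).$$
This matrix diagonalizes $S_0^h(0)$ and tends to $F(0)$. By (8) and (22), the piecewise linear interpolants of $G^h_n(0)$ are uniformly bounded and uniformly Lipschitz over a period.

The interpolants of $S^h_n(0)$ converge uniformly to $S^{\rm in}$, and their derivatives converge weak-$*$. So every uniform limit of the frames solves $G_x=\frac12GS^{\rm in}S_x^{\rm in}$, and therefore equals $F$. It follows that $\kappa_h\to\kappa$, and we can choose $\alpha_h\to\alpha$. It also follows that $Q_n=h^{-1}(G^h_{n+1}-G^h_n)(G^h_n)^{-1}$, viewed as a step function, converges weak-$*$ to $F_xF^{-1}$. Hence
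$$\hat w^h(k,0)\to\hat w^{\rm in}(k)\qquad\text{for each fixed }k.\tag{23}$$

We now bound the frames for $|t|\le T$. Using the Frobenius norm, put
$$\Gamma(t)=h\sum_{n=1}^N|G_n^h|^2,\qquad J_n=(G_n^h)^\dagger G_n^hS_n^h.$$
Since $B_n$ is bounded, the norms $|G^h_n|$ are comparable over a period. Thus $|J_n|\le C\Gamma$ and $|J_{n+1}-J_n|\le Ch\Gamma$. By (8),
$$|\dot\Gamma|\le C\Gamma+2\Big|\sum_{n=1}^N\operatorname{tr}\big(J_n(B_n-B_{n-1})\big)\Big|\le C'\Gamma,$$
where the last step is a summation by parts. So the frames are uniformly bounded over a period.

The logarithmic time derivative of $\det G^h_n$ is $\operatorname{tr}V_n=i\operatorname{tr}(S^h_nB_nB_{n-1})$, which is bounded. So the inverse frames are uniformly bounded too. By (9), $\sup|w^h|\le C$.

The lemma now applies with constants independent of $h$. For each fixed $k$ we have $\xi_k\to k$, so (23) and Fatou's lemma give
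$$\sum_{k\in\mathbb Z}e^{\rho|k|}|\hat w^{\rm in}(k)|\le C.$$
Thus $S^{\rm in}$ is analytic. This completes the proof of Theorem 3. ∎

For (4), the same estimates also settle solvability in one time direction.

**Proposition 4.** *Let $S^{\rm in}$ be as in Theorem 3, with $|\kappa|>1$. Equation (4) has a smooth solution on some $[0,T]$ if and only if $S^{\rm in}$ extends holomorphically to a strip $0<\operatorname{Im}x<\rho$, smoothly up to the real axis. For $|\kappa|<1$, the strip lies below the axis.*

*Proof.* Here $a>0$. Put $k_-=\max(-k,0)$, which is subadditive. The stated condition means that $\sum_ke^{\rho k_-}|\hat w^{\rm in}(k)|<\infty$ for some $\rho>0$.

For sufficiency, (15) gives $\operatorname{Re}\lambda_0^\pm\le2ak_-+C$. So Step 2 of 3.2 works for $t\ge0$ with the weights $(1+|k|)^je^{(\rho'-2at)k_-}$, where $0<\rho'<\rho$.

For necessity, $\|w(t)\|_1$ is bounded because $w$ is smooth. Repeat the last part of the lemma on $[0,\delta]$ with the weights $\exp\big(2a\min(k_-,R)(\delta-t)\big)$. Integrate the modes $k\ge0$ from $0$ and the modes $k<0$ from $\delta$. This gives the condition with $\rho=2a\delta$.

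The reflection $x\mapsto-x$ replaces $\kappa$ by $\kappa^{-1}$, which gives the last statement. ∎

**3.4 Nonlocal spin fields without a continuous limit**

Equation (3) is invariant under $S_n\mapsto K^{-1}S_{1-n}^\dagger K$. By uniqueness for ordinary differential equations, condition (10) persists in time for sampled symmetric data. By Theorem 2, these lattice solutions come from (2). Since $\kappa$ is real for such data, Theorem 3 says that *their continuous limit exists exactly when $\kappa=\pm1$ or the datum is analytic*.

Both alternatives can fail. Let $\chi$ be real, even, smooth, $2\pi$-periodic and not analytic, with $\int_0^{2\pi}\chi\cos x\,dx=\pi$. For small $\varepsilon\neq0$, put
$$X=\varepsilon\chi(x),\qquad Y=i\varepsilon\sin x,\qquad Z=\sqrt{1-X^2-Y^2}.$$
This field has the defocusing symmetry (A) when $\varepsilon$ is real, and the focusing symmetry (B) when $\varepsilon$ is imaginary. By (13),
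$$\log|\kappa|=\operatorname{Im}\Omega=\pi\varepsilon^2+O(|\varepsilon|^4)\ne0.$$
So (a) fails, although the field tends to $(0,0,1)$ in $C^\infty$ as $\varepsilon\to0$.

In this example the failure already occurs in forward time. Let $O=\operatorname{diag}(1,-1,1)$. If $\mathbf s_n(t)$ solves (3), then so does $O\mathbf s_{1-n}(-t)$, and the sampled datum is invariant under this map. A bound on $[0,T]$ would therefore give a bound on $[-T,T]$, which Theorem 3 excludes.

Hence, for every $T,M>0$ and all sufficiently large $N$, the lattice solution either ceases to exist by time $T$, or has $\max_n|S^h_{n+1}-S^h_n|>Mh$ at some time in $[0,T]$.

## 4 Conclusion

We have shown that the discrete nonlocal NLS equation is equivalent to the discrete coupled HF equation restricted by the reflection condition (10). The signature of $K$ and the sign of one bond quantity separate the focusing and defocusing cases.

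For smooth periodic spins, the continuous limit exists around $t=0$ exactly when $|\kappa|=1$ or the datum is analytic, and the convergence is then of second order. The same condition characterizes local solvability of the coupled HF equation. For nonlocal fields $\kappa$ is real, and the limit fails for explicit smooth data arbitrarily close to a constant spin.

Theorem 3 does not treat decaying fields on the line. We have also not found an exact criterion for the lattice limit in a single time direction, which Proposition 4 provides only for the continuous equation.

## References

[1] M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear Schrödinger equation, Phys. Rev. Lett. 110 (2013) 064105.

[2] M. J. Ablowitz, Z. H. Musslimani, Integrable discrete PT symmetric model, Phys. Rev. E 90 (2014) 032912.

[3] V. E. Zakharov, L. A. Takhtajan, Equivalence of the nonlinear Schrödinger equation and the equation of a Heisenberg ferromagnet, Theor. Math. Phys. 38 (1979) 17.

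[4] Y. Ishimori, An integrable classical spin chain, J. Phys. Soc. Jpn. 51 (1982) 3417.

[5] T. Hoffmann, On the equivalence of the discrete nonlinear Schrödinger equation and the discrete isotropic Heisenberg magnet, arXiv:solv-int/9907002.

[6] L.-Y. Ma, Z.-N. Zhu, Nonlocal nonlinear Schrödinger equation and its discrete version: soliton solutions and gauge equivalence, arXiv:1503.06909.

[7] T. A. Gadzhimuradov, A. M. Agalarov, Towards a gauge-equivalent magnetic structure of the nonlocal nonlinear Schrödinger equation, Phys. Rev. A 93 (2016) 062124.

[8] L.-Y. Ma, S.-F. Shen, Z.-N. Zhu, From discrete nonlocal nonlinear Schrödinger equation to coupled discrete Heisenberg ferromagnet equation, arXiv:1704.06937.

[9] J. Cen, F. Correa, A. Fring, Nonlocal gauge equivalence: Hirota versus extended continuous Heisenberg and Landau–Lifschitz equation, J. Phys. A 53 (2020) 195201.

[10] P.-L. Sulem, C. Sulem, C. Bardos, On the continuous limit for a system of classical spins, Commun. Math. Phys. 107 (1986) 431.

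[11] R. Killip, Z. Ouyang, M. Visan, L. Wu, Continuum limit for the Ablowitz–Ladik system, Nonlinearity 36 (2023) 3751.

[12] B. Choi, Long-time continuum limits for twisted Schrödinger lattices, arXiv:2609.34081.

[13] I. Rodnianski, Y. A. Rubinstein, G. Staffilani, On the global well-posedness of the one-dimensional Schrödinger map flow, arXiv:0811.0848.

[14] S. Mizohata, *On the Cauchy Problem*, Academic Press, 1985.

[15] N. Kishimoto, Y. Tsutsumi, Ill-posedness of the third order NLS equation with Raman scattering term, arXiv:1706.09111.

[16] T. Kondo, M. Okamoto, Well- and ill-posedness of the Cauchy problem for semi-linear Schrödinger equations on the torus, arXiv:2501.04205.

[17] T. Kondo, Nowhere continuity of the flow map of an integrable derivative nonlinear Schrödinger system on the torus, arXiv:2607.05796.

[18] C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier–Stokes equations, J. Funct. Anal. 87 (1989) 359.
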